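\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tef}{transcendental entire function}
\newcommand\qfor{\quad\text{for }}
\newcommand\Real{\operatorname{Re}}
\newcommand\Imag{\operatorname{Im}}
\newcommand\Esc{\operatorname{Esc}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\area{\operatorname{area}}
\newcommand\HH{\mathbb{H}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\begin{document}

\title[Dimension and area of slowly escaping sets]{Dimension and area of slowly escaping sets in the Eremenko--Lyubich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

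\begin{abstract}
We determine the size of the slowly escaping sets of an arbitrary function $f$ in the Eremenko--Lyubich class. The Hausdorff dimension of the slow escaping set equals the eventual hyperbolic dimension of $f$, and we find the exact range of escape rates for which this formula always holds. The slow escaping set has zero area. More precisely, the escaping points which satisfy $|f^n(z)|\leq\exp(n^\kappa)$ for large $n$ form a set of zero area if $\kappa<\frac52+\sqrt5$. For $\kappa=\frac52+\sqrt5$ this set can have positive area, even when $f$ has only two singular values. The constant comes from a study of the \emph{annular itineraries} of typical points.
\end{abstract}
\maketitle

\section{Introduction}
Our subject is the \emph{Eremenko--Lyubich class} $\cB$, which consists of the {\tef}s whose critical and finite asymptotic values form a bounded set. We write $J(f)$ for the Julia set of $f$, and
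$$I(f)=\{z : f^n(z)\to\infty \text{ as } n\to\infty\}$$
for its \emph{escaping set}. Eremenko and Lyubich \cite{EL} proved that $I(f)\subset J(f)$ when $f\in\cB$. A recent survey of the escaping set is \cite{BR}.

The study of the size of $I(f)$ began with McMullen \cite{McM}. His arguments show that the escaping set has Hausdorff dimension $2$ for the maps $\lambda e^z$, and positive area for the maps $\sin(az+b)$. Both results have been extended to large parts of the class $\cB$; see, for example, \cite{Bar,AB}. In general the Hausdorff dimension $\dim_H I(f)$ can be any number in $[1,2]$; see \cite{RSt}, and also \cite{FS} for recent work on functions with finitely many singular values.

The orbits in McMullen's construction grow like iterated exponentials. At the opposite end of the scale, Rippon and Stallard \cite{RS} showed that every {\tef} has points which escape arbitrarily slowly. They introduced the \emph{slow} and \emph{moderately slow escaping sets}
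\begin{align*}
L(f)&=\{z\in I(f) : \log|f^n(z)|=O(n) \text{ as } n\to\infty\},\\
M(f)&=\{z\in I(f) : \log\log|f^n(z)|=O(n) \text{ as } n\to\infty\}.
\end{align*}
More generally, for a sequence $p_n\to\infty$ we put
$$\Esc(f,(p_n))=\{z\in I(f) : |f^n(z)|\leq p_n \text{ for all large } n\}.$$

Bergweiler and Peter \cite{BP} proved that $\dim_H\Esc(f,(p_n))\geq1$ for $f\in\cB$. Sixsmith \cite{Six} drew attention to how little else was known, and showed that several natural subsets of $L(f)$ and $M(f)$ have dimension exactly $1$ when $f$ is an exponential map. Bara\'nski and Karpi\'nska \cite{BK} extended his results to much more general rates of escape. These two papers depend on the explicit form of the exponential. They leave two basic questions about a general function in $\cB$: what is the dimension of its slowly escaping sets, and can these sets have positive area? We answer both questions.

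The answer to the first involves the \emph{eventual hyperbolic dimension} of DeZotti and Rempe-Gillen \cite{DR}, which for $f\in\cB$ is given by
\begin{equation}\label{deltadef}
\delta(f)=\lim_{R\to\infty}\dim_H\Big\{z : R\leq\inf_{n\geq0}|f^n(z)|\leq\sup_{n\geq0}|f^n(z)|<\infty\Big\}.
\end{equation}
(The definition in \cite{DR} uses hyperbolic sets. It agrees with (\ref{deltadef}) because, by (\ref{expand}) below, compact invariant sets near infinity are hyperbolic.) As noted in \cite{DR}, the work of Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ} shows that $\delta(f)\geq1$.

\begin{theorem}\label{Tdim}
Let $f\in\cB$, and let $p_n\to\infty$ be a sequence such that
\begin{equation}\label{rate}
\liminf_{n\to\infty}\frac{\log\log\log p_n}{n}=0.
\end{equation}
Then
$$\dim_H\Esc(f,(p_n))=\dim_H L(f)=\dim_H M(f)=\delta(f).$$
\end{theorem}

The upper bound is the case $\gamma=1$ of the following result, which limits how quickly the dimension can increase with the rate of escape.

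\begin{theorem}\label{Tgamma}
Let $f\in\cB$ and $\gamma\geq1$. Then
$$\dim_H\Big\{z\in I(f) : \liminf_{n\to\infty}\big(\log\log|f^n(z)|\big)^{1/n}\leq\gamma\Big\}\leq1+\gamma(\delta(f)-1).$$
\end{theorem}

Condition (\ref{rate}) is necessary as well as sufficient for the formula to hold throughout $\cB$.

\begin{theorem}\label{Tdimsharp}
If $p_n\to\infty$ and (\ref{rate}) fails, then there is a function $f\in\cB$ such that $\delta(f)<2$ and $\dim_H\Esc(f,(p_n))=2$.
\end{theorem}

\begin{remark}\normalfont
The number $\delta(f)$ is known in many cases \cite{DR,MU}. It is $1$ for exponential maps, and for these we claim nothing beyond \cite{Six,BK}. It is $\dim_H J(P)$ for a Poincar\'e function of a hyperbolic polynomial $P$ with connected Julia set, and it can equal $2$. So the value $1$ found in \cite{Six} does not persist in $\cB$. For the dimension of non-escaping points we refer also to \cite{BCW}.
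\end{remark}

We turn to the second question. Outside $\cB$ the set $L(f)$ may have interior points, as it does for Fatou's function $z+1+e^{-z}$, and we have just seen that it may have dimension $2$ within $\cB$. Our main result is that, nevertheless, typical escaping orbits in $\cB$ obey a universal lower bound on their speed. Put
$$\kappa_0=\tfrac52+\sqrt5=4.736\ldots.$$

\begin{theorem}\label{Tarea}
Let $f\in\cB$. Then Lebesgue almost every $z\in I(f)$ satisfies
$$\limsup_{n\to\infty}\frac{\log\log|f^n(z)|}{\log n}\geq\kappa_0.$$
In particular, $L(f)$ has zero area.
\end{theorem}

The constant cannot be improved, even for the simplest singular sets.

\begin{theorem}\label{Tareasharp}
There is a {\tef} $f$, with only two singular values, such that the set
$$\{z\in I(f) : |f^n(z)|\leq\exp(n^{\kappa_0}) \text{ for all large } n\}$$
has positive area.
\end{theorem}

Thus $L(f)$ and $M(f)$ always have the same dimension, but only $M(f)$ can have positive area. We do not control the order of growth of the functions in Theorems~\ref{Tdimsharp} and~\ref{Tareasharp}.

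\begin{remark}\normalfont
Here is an informal account of the constant $\kappa_0$. Call the integer part of $\log\log|z|$ the \emph{level} of $z$. The levels along an orbit form an \emph{annular itinerary} in the sense of \cite{RS2,Six}. Univalence of the inverse branches implies that, compared with landing at level $j$, an orbit is at least about $e^{-d}$ times as likely to land at level $j-d$, and at least about $e^{-4d}$ times as likely to land at level $j+d$. So an orbit which visits level $j$ about $e^H$ times explores all levels from $j-H$ to $j+H/4$. To escape slowly it must be held in a succession of such ranges, and these cannot overlap. The best arrangement is a geometric progression with ratio $q=1+\sqrt5/2$, and $\kappa_0=q^2+\frac14$. This optimisation is reminiscent of the linear search problem \cite{BN}.
\end{remark}

The paper is organised as follows. Section~\ref{Sprelim} contains a comparison lemma for Poincar\'e series, on which both the dimension and the area results rest. Sections~\ref{Slower} and~\ref{Supper} give the lower and upper bounds in Theorems~\ref{Tdim} and~\ref{Tgamma}. In Section~\ref{Sitin} we estimate the number of visits of a typical orbit to a given annulus, and in Section~\ref{Sarea} we deduce Theorem~\ref{Tarea}. The examples for Theorems~\ref{Tdimsharp} and~\ref{Tareasharp} are constructed in Section~\ref{Sex}.

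\section{Preliminary lemmas}\label{Sprelim}
We write $B(a,r)$ for the open disc with centre $a$ and radius $r$, and $\HH$ for the right half-plane. The notation $a\lesssim b$ means that $a\leq Cb$ for an absolute constant $C$, and $a\asymp b$ means that $a\lesssim b\lesssim a$. For classical results on conformal maps we refer to \cite{Pom}.

We use the logarithmic change of variable of \cite{EL}. Let $f\in\cB$. After a linear conjugacy, which does not affect our theorems, the singular values of $f$ and the point $f(0)$ lie in $B(0,1)$. Put $\cT=\{z : |f(e^z)|>1\}$. There is a $2\pi i$-periodic map $F:\cT\to\HH$ with $\exp F(z)=f(e^z)$, which maps each component of $\cT$ conformally onto $\HH$. Each component is disjoint from its translates by non-zero multiples of $2\pi i$. The inverse branches $\phi:\HH\to\cT$ satisfy
\begin{equation}\label{expand}
|\phi'(w)|\leq\frac{4\pi}{\Real w},\qquad\text{and}\qquad\Real\phi(w)\to+\infty\text{ as } w\to\infty.
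\end{equation}
Our statements about $F$ use only the properties just listed. When $F^n(z)$ is defined we write
$$x_n=x_n(z)=\Real F^n(z)=\log|f^n(e^z)|.$$
A \emph{branch of length $n$} is a composition $\Phi=\phi_0\circ\cdots\circ\phi_{n-1}$ of inverse branches. Exactly one of these sends $F^n(z)$ to $z$. The next lemma is immediate from (\ref{expand}) and Koebe's distortion theorem.

\begin{lemma}\label{Lpull}
Suppose that $r>0$ and that $x_k(z)\geq2r+8\pi$ for $1\leq k\leq n$. Then the branch $\Phi$ which sends $F^n(z)$ to $z$ is univalent in $B(F^n(z),2r)$, and $|(F^k\circ\Phi)'|\leq2^{k-n}$ there, for $0\leq k\leq n$. On $\overline{B(F^n(z),r)}$ the derivative and the difference quotients of $\Phi$ have modulus $\asymp|(F^n)'(z)|^{-1}$.
\end{lemma}

We now compare the derivative of a univalent map on two vertical lines. The use of the length of the image of such a line goes back to \cite{BKZ}.

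\begin{lemma}\label{Luniv}
There is an absolute constant $C_0$ with the following property. Let $\phi$ be univalent in $\HH$, and let $v,w\in\HH$ have real parts $X\geq1$ and $x\in[1,10X]$ respectively. Put
\begin{align*}
Z&=\{\zeta\in w+2\pi i\ZZ : |\Imag(\zeta-v)|\leq5X\},\\
Z'&=\{\zeta\in Z : |\phi(\zeta)-\phi(v)|\leq C_0X|\phi'(v)|\}.
\end{align*}
Then
\begin{equation}\label{down}
\sum_{\zeta\in Z'}|\phi'(\zeta)|^t\gtrsim X|\phi'(v)|^t,\qfor 1\leq t\leq2,
\end{equation}
and
\begin{equation}\label{up}
\sum_{\zeta\in Z}|\phi'(\zeta)|^2\lesssim(X/x)^5X|\phi'(v)|^2.
\end{equation}
\end{lemma}
\begin{proof}
Note that $\#Z\asymp X$. If $x\geq X/2$, then both estimates follow from the distortion theorem. So suppose that $x<X/2$, and put $d=X|\phi'(v)|$.

Let $\chi$ be a M\"obius map of the unit disc onto $\{\zeta:\Real\zeta>x\}$ with $\chi(0)=v$, and let
$$g=\frac{\phi\circ\chi-\phi(v)}{(\phi\circ\chi)'(0)}.$$
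The denominator has modulus $\asymp d$. The segment $\sigma=\{\zeta:\Real\zeta=x,\ |\Imag(\zeta-v)|\leq X-x\}$ is the image under $\chi$ of a semicircle $\Gamma$, across which $g$ is analytic. By Prawitz's theorem, the norm of $g$ in the Hardy space $H^{1/4}$ is at most an absolute constant. Hence there is $b\in g(\Gamma)$ with $|b|\lesssim1$. If $\eta=\max_\Gamma|g-b|<1$, then estimating $\log|g-b|$ by its Poisson integral gives $|g-b|\lesssim\eta^{1/6}$ on $B(0,\frac12)$. Since $g'(0)=1$, we conclude that $\eta\gtrsim1$.

It follows that there is a segment $\sigma'\subset\sigma$ such that $\phi(\sigma')$ has diameter $\asymp d$ and lies within distance $O(d)$ of $\phi(v)$. As $\dist(\phi(v),\partial\phi(\HH))\leq2d$, the one-quarter theorem gives $|\phi'|\lesssim d$ on $\sigma'$. Each point of $\sigma'$ is within distance $\pi$ of a point of $Z$, and by the distortion theorem these points of $Z$ belong to $Z'$ if $C_0$ is large enough. Therefore
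$$\sum_{\zeta\in Z'}|\phi'(\zeta)|\gtrsim\operatorname{length}\phi(\sigma')\gtrsim d,$$
and (\ref{down}) follows by H\"older's inequality.

For (\ref{up}), consider the disjoint rectangles $\{\xi:x<\Real\xi<2x,\ |\Imag(\xi-\zeta)|<\pi\}$, for $\zeta\in Z$. Their images have area $\asymp x|\phi'(\zeta)|^2$. The rectangles lie within distance $\log(X/x)+O(1)$ of $v$ in the hyperbolic metric $|d\xi|/\Real\xi$. By the growth theorem, their images lie in a disc of radius $\lesssim(X/x)^2d$. A comparison of areas gives (\ref{up}).
\end{proof}

We fix an integer $K>\max\{4\pi C_0,100\}$. At times we shall assume that
\begin{equation}\label{disjoint}
\cT\subset\{z:\Real z>3K\}.
\end{equation}
In that case every branch is univalent in the whole of $\HH$.

A \emph{pattern} is a Borel set $\cP$ of non-empty finite sequences of real numbers. We denote by $\cP^r$ the set of sequences which differ by less than $r$, in every entry, from a sequence in $\cP$ of the same length. For $w\in\HH$ we define the \emph{Poincar\'e series}
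$$S_t(\cP,w)=\sum_{n\geq1}\sum_z|(F^n)'(z)|^{-t},$$
where $z$ runs over the points of the cylinder $\mathbb{C}/2\pi i\ZZ$ such that
$$F^n(z)\in w+2\pi i\ZZ\quad\text{and}\quad(x_0(z),\ldots,x_{n-1}(z))\in\cP.$$
We label each term by the pair $(\Phi,v)$, where $v=F^n(z)$ and $\Phi$ is the branch, taken modulo $2\pi i$, with $\Phi(v)=z$. The following is our comparison lemma.

\begin{lemma}\label{Lcomp}
Let $\cP$ be a pattern, and let $w$ and $w'$ have real parts at least $1$.
\begin{enumerate}[(a)]
\item Suppose that (\ref{disjoint}) holds, or that all entries of the sequences in $\cP$ are at least $3K$. If $\Real w'\leq10\Real w$ and $1\leq t\leq2$, then
$$S_t(\cP,w)\lesssim S_t(\cP^K,w').$$
\item Suppose that (\ref{disjoint}) holds. If $\Real w'=e^d\Real w$, where $d\geq0$, then
$$S_2(\cP,w)\lesssim e^{5d}S_2(\cP^{K(1+d)},w').$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put $X=\Real w$. Let $(\Phi,v)$ be a term of $S_t(\cP,w)$, and write $\Phi=\Phi_0\circ\phi$, where $\phi$ has length one. Apply Lemma~\ref{Luniv} to $\phi$, $v$ and $w'$. For $\zeta\in Z'$ we have $|\phi(\zeta)-\phi(v)|\leq4\pi C_0<K$, by (\ref{expand}). Lemma~\ref{Lpull}, applied to $\Phi_0$, shows that $(\Phi,\zeta)$ is a term of $S_t(\cP^K,w')$, and together with (\ref{down}) it gives
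$$|\Phi'(v)|^t\lesssim\frac1X\sum_{\zeta\in Z'}|\Phi'(\zeta)|^t.$$
Each pair $(\Phi,\zeta)$ arises from $O(X)$ points $v$, so (a) follows on summing.

For (b), put $X=\Real w'$. Let $(\Phi,\zeta)$ be a term of $S_2(\cP,w)$. There are $\asymp X$ points $v\in w'+2\pi i\ZZ$ with $|\Imag(\zeta-v)|\leq5X$, and each is within hyperbolic distance $d+5$ of $\zeta$. By (\ref{expand}) and (\ref{disjoint}), corresponding preimages of $\zeta$ and $v$ are at most $4\pi(d+5)<K(1+d)$ apart. So each such pair $(\Phi,v)$ is a term of $S_2(\cP^{K(1+d)},w')$. Summing over these terms, and applying (\ref{up}) to $\Phi$, we obtain
$$XS_2(\cP,w)\lesssim\sum_{(\Phi,v)}\sum_{\zeta\in Z}|\Phi'(\zeta)|^2\lesssim e^{5d}XS_2(\cP^{K(1+d)},w').\qedhere$$
\end{proof}

For lower bounds on dimension we use a form of the mass distribution principle. Here $l(\Phi)$ denotes the infimum of $|\Phi(a)-\Phi(b)|/|a-b|$ over distinct points in the domain of $\Phi$.

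\begin{lemma}\label{Lmass}
Let $t>0$, and let $D_0,D_1,\ldots$ be closed discs of equal radius. For $i\geq1$, let $\mathcal{F}_i$ be a finite family of $\frac12$-Lipschitz maps $\Phi:D_i\to D_{i-1}$ with $l(\Phi)>0$, whose images are at distance at least $\eta_i\in(0,1]$ from each other. Put $\sigma_i=\sum_{\Phi\in\mathcal{F}_i}l(\Phi)^t$. If $\inf_i\eta_i^t\sigma_1\cdots\sigma_{i-1}>0$, then the set of limits of compositions $\Phi_1\circ\Phi_2\circ\cdots$, with $\Phi_i\in\mathcal{F}_i$, has dimension at least $t$.
\end{lemma}
\begin{proof}
Choose the maps $\Phi_i$ independently, with probabilities $l(\Phi_i)^t/\sigma_i$. This defines a measure $\mu$, without atoms, on the limit set. Let $U$ be a subset with more than one point, and let $i$ be the first place at which the addresses of its points disagree. Then $\diam U\geq\eta_il(\Phi_1)\cdots l(\Phi_{i-1})$, and so $\mu(U)\leq(\diam U)^t/(\eta_i^t\sigma_1\cdots\sigma_{i-1})$.
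\end{proof}

Finally, we use without comment that Hausdorff dimension is countably stable, and is unchanged on taking images and preimages under non-constant holomorphic maps. We also need three facts about a quasiconformal homeomorphism $\vartheta$ of $\mathbb{C}$ and its inverse. They preserve sets of zero area; they preserve the property of having dimension less than $2$ (see \cite{Ast}); and the ratio $\log|\vartheta(z)|/\log|z|$ lies between two positive constants for large $z$.

\section{A lower bound on the Hausdorff dimension}\label{Slower}
The goal of this section is the following improvement of the bound of Bergweiler and Peter.

\begin{theorem}\label{Tlower}
If $f\in\cB$ and $p_n\to\infty$, then $\dim_H\Esc(f,(p_n))\geq\delta(f)$.
\end{theorem}

We first express $\delta(f)$ in terms of Poincar\'e series. This is done by standard means; compare \cite{BKZ2,DR}. For $s\geq R\geq100K$, let $\cQ_{s,R}$ be the pattern of all sequences whose entries are at least $R$ and whose first entry lies in $[s-1,s+1]$. Put
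\begin{gather*}
\Sigma_t(s,R)=S_t(\cQ_{s,R}^{2K},s),\qquad B_s=\overline{B(s,10K)},\\
E_{s,R}=\{z : |x_0(z)-s|\leq1,\text{ and } x_n(z)\geq R\text{ for } n\geq0\}.
\end{gather*}
By a \emph{shifted branch} we mean a map $\Phi(\,\cdot+2\pi ik)$, where $\Phi$ is a branch and $k\in\ZZ$.

\begin{lemma}\label{Lifs}
Suppose that $0<t'<t$ and $\Sigma_t(s,R)=\infty$. Then there is a finite family $\mathcal{G}$ of shifted branches, of the same length $n$, which map $B_s$ into itself, have disjoint images, and satisfy $\sum_{\Phi\in\mathcal{G}}l(\Phi)^{t'}\geq2$. These maps are $\frac12$-Lipschitz, and $x_k\geq R/2$ on their images, for $0\leq k\leq n$.
\end{lemma}
\begin{proof}
A term of $\Sigma_t(s,R)$ of length $n$ has $|(F^n)'(z)|\geq2^n$. So, with exponent $t'$, the sums over the terms of a fixed length are not bounded. Consider a term $(\Phi,s+2\pi ik)$, and choose the corresponding point $z$ with $|\Imag z|\leq\pi$. By Lemma~\ref{Lpull}, the map $\Phi(\,\cdot+2\pi ik)$ is $\frac12$-Lipschitz on $B_s$, sends $B_s$ into $\overline{B(z,5K)}\subset B_s$, has $l\asymp|(F^n)'(z)|^{-1}$, and satisfies the stated bound on real parts. Two different terms of length $n$ give disjoint images if their values of $k$ are congruent modulo $10K$. It remains to choose a suitable length, a suitable residue class, and a large finite subfamily.
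\end{proof}

\begin{corollary}\label{Cseries}
Let $f\in\cB$ and $t>0$.
\begin{enumerate}[(a)]
\item If $t>\delta(f)$ and $R$ is large, then $\Sigma_t(s,R)<\infty$ for all $s\geq R$.
\item If $t<\delta(f)$ and $R\geq100K$, then $\Sigma_t(s,R)=\infty$ for some $s\geq R$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\delta(f)<t'<t$. If $\Sigma_t(s,R)=\infty$, then Lemmas~\ref{Lifs} and~\ref{Lmass} give a set of dimension at least $t'$ on which the sequence $(x_n)$ is bounded and at least $R/2$. By (\ref{deltadef}) this is impossible for large $R$, which proves (a).

Let $E'_{s,R}$ be the set of $z\in E_{s,R}$ such that $|x_n-s|\leq1$ for infinitely many $n$. At each such time $F^n(z)$ is within distance $5$ of $s+2\pi i\ZZ$. By Lemma~\ref{Lpull}, $z$ then lies in a disc of radius $\lesssim|(F^n)'(z')|^{-1}$ about a point $z'$ which contributes to $\Sigma_t(s,R)$. So $\dim_HE'_{s,R}\leq t$ if this series converges. Every point for which $(x_n)$ is bounded and at least $R$ has an iterate in one of the sets $E'_{R+j,R}$, $j=0,1,\ldots$. This proves (b).
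\end{proof}

To prove Theorem~\ref{Tlower} we join together a sequence of the systems from Lemma~\ref{Lifs}, in the spirit of \cite{BP}.

\begin{proof}[Proof of Theorem~\ref{Tlower}]
We claim that if $s$ is large and $s'\geq s/2$, then some shifted branch of length one maps $B_s$ into $B_{s'}$. Fix an inverse branch $\phi$. By (\ref{expand}), we have $\Real\phi(s)\leq4\pi\log s+O(1)\leq s/2$, and the sequence $\Real\phi(s+2\pi ik)$ tends to infinity in steps of size at most $\pi$. Hence a translate of some point $\phi(s+2\pi ik)$ is within distance $2\pi$ of $s'$. The claim follows from Lemma~\ref{Lpull}.

Let $0<t<\delta(f)$. By Corollary~\ref{Cseries}(b) and Lemma~\ref{Lifs} there are large numbers $R_1\leq s_1<R_2\leq s_2<\cdots$, tending to infinity, and families $\mathcal{G}_k$ on $B_{s_k}$ as in that lemma, with $R=R_k$ and $t'=t$. Repeated use of the claim gives a shifted branch $\Theta_k:B_{s_{k+1}}\to B_{s_k}$ along which real parts are at least $R_k/2$. Let $M_k$ be an upper bound for the real parts which occur along $\Theta_k$ and along the maps of $\mathcal{G}_k$.

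Form the sequence of families which consists of $n_1$ copies of $\mathcal{G}_1$, then $\{\Theta_1\}$, then $n_2$ copies of $\mathcal{G}_2$, then $\{\Theta_2\}$, and so on. Each copy of $\mathcal{G}_k$ has $\sigma_i\geq2$. So we can choose $n_k$, inductively, large enough to compensate for the factor $l(\Theta_k)^t$ and for the separation constant of $\mathcal{G}_{k+1}$. The hypothesis of Lemma~\ref{Lmass} then holds. We may also require that $\log p_n\geq M_{k+1}$ for $n\geq n_k$. The limit set has dimension at least $t$, and on it $x_n\to\infty$ and $x_n\leq\log p_n$ for large $n$. Its image under $\exp$ lies in $\Esc(f,(p_n))$.
\end{proof}

\section{An upper bound on the Hausdorff dimension}\label{Supper}
By the comparison lemma, convergence of a Poincar\'e series at one point gives a uniform bound at all points further to the right. This leads to the following estimate.

\begin{theorem}\label{Tupper}
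Suppose that $1\leq t\leq2$, that $R\geq100K$, and that $\Sigma_t(s,R)<\infty$ for all $s\geq R$. Then, for $\gamma\geq1$,
$$\dim_H\Big\{z : x_n(z)\to\infty\text{ and }\liminf_{n\to\infty}(\log x_n(z))^{1/n}\leq\gamma\Big\}\leq1+\gamma(t-1).$$
\end{theorem}
\begin{proof}
It is enough to consider the points of this set which lie in $E_{s,R}$, for a fixed $s\geq R$. We work modulo $2\pi i$. Let $X\geq s$ be a power of $2$. By Lemma~\ref{Lcomp}(a),
$$S_t(\cQ_{s,R}^K,X)\lesssim\Sigma_t(s,R).$$

Tile the strip $X\leq\Real w\leq2X$ by squares of side $X$. Let $\mathcal{U}_X$ be the collection of sets $\Phi(Q)$, where $Q$ is one of these squares, $F^n(z)\in Q$ for some $z\in E_{s,R}$ and $n\geq1$, and $\Phi$ is the branch which sends $F^n(z)$ to $z$. An inverse branch of $F$ maps $Q$, with bounded distortion, onto a set of diameter less than $K$. So Lemma~\ref{Lpull} shows that $\Phi$ has bounded distortion on $Q$, and that each of the $\asymp X$ points of $Q\cap(X+2\pi i\ZZ)$ gives a term of $S_t(\cQ^K_{s,R},X)$. Hence
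\begin{equation}\label{coversum}
\sum_{U\in\mathcal{U}_X}(\diam U)^t\lesssim X^{t-1}\Sigma_t(s,R).
\end{equation}
In the same notation, (\ref{expand}) gives
\begin{equation}\label{coverdiam}
\diam\Phi(Q)\lesssim|(F^{n-1})'(z)|^{-1}\leq e^{-a_{n-1}},\quad\text{where } a_n=\sum_{k=1}^n\log\frac{x_k(z)}{4\pi}.
\end{equation}

Fix $\beta>\gamma$, and let $z$ be a point of our set. Then $\log x_n\leq(\beta-1)a_{n-1}$ for infinitely many $n$. For otherwise $\liminf a_n/a_{n-1}\geq\beta$, and so $\liminf(\log x_n)^{1/n}\geq\beta$. By (\ref{coverdiam}), there are therefore arbitrarily large $X$ for which $z$ lies in a set $U\in\mathcal{U}_X$ with $\diam U\lesssim X^{-1/(\beta-1)}$. If $t'>1+\beta(t-1)$, then by (\ref{coversum}) the sum of $(\diam U)^{t'}$ over all these sets is at most a constant multiple of
$$\sum_XX^{t-1-(t'-t)/(\beta-1)}<\infty.$$
So the dimension is at most $t'$, and we let $\beta\to\gamma$.
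\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgamma}]
We may assume that $\delta(f)<2$. Apply Corollary~\ref{Cseries}(a) and Theorem~\ref{Tupper} with $\delta(f)<t\leq2$, and let $t\to\delta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdim}]
We have $\Esc(f,(2^n))\subset L(f)\subset M(f)$, so the lower bounds follow from Theorem~\ref{Tlower}. Both $M(f)$ and, by (\ref{rate}), $\Esc(f,(p_n))$ lie in the set considered in Theorem~\ref{Tgamma} with $\gamma=1$.
\end{proof}

\section{Estimates on annular itineraries}\label{Sitin}
Throughout this section we assume (\ref{disjoint}). We work on the cylinder $\mathbb{C}/2\pi i\ZZ$, integrate with respect to area, and write $S$ for $S_2$. The letters $i,j,k,m,u,y$ denote non-negative integers, and $u$ and $y$ are assumed to exceed a large absolute constant.

We say that $z$ has \emph{level} $j$ if it lies in
$$W_j=\{z : e^j\leq\Real z<e^{j+1}\}.$$
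Let $N_{y,j}(z)$ be the number of $n\geq1$ such that $F^n(z)\in W_j$ and $F(z),\ldots,F^{n-1}(z)$ all have level at most $y$. Let $\cP_{i,y}$ be the pattern of sequences whose first entry lies in $[e^i,e^{i+1})$ and whose other entries are less than $e^{y+1}$. We define
$$G_y(i,j)=e^{-i}\int_{W_i}N_{y,j}=e^{-i}\int_{W_j}S(\cP_{i,y},\cdot),\qquad G_y(j)=\sup_iG_y(i,j).$$
The two integrals are equal by a change of variables. Up to a constant factor, $G_y(i,j)$ is the expected number of visits to level $j$ which a random point of level $i$ makes before it rises above level $y$. It is non-decreasing in $y$.

An orbit rises above level $y$ for the first time at most once, and it ends if it enters $W_0$. Hence
\begin{equation}\label{once}
G_y(j)\lesssim1,\quad\text{if } j=0\text{ or } j>y.
\end{equation}
Also, for $1\leq r\leq e^y$,
\begin{equation}\label{fuzz}
S(\cP^r_{i,y},\cdot)\leq\sum_{i'}S(\cP_{i',y+1},\cdot),\quad\text{with}\quad\sum_{i'}e^{i'}\lesssim re^i,
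\end{equation}
where both sums are over the $i'\geq0$ with $e^{i'}<e^{i+1}+r$.

\begin{lemma}\label{Ltails}
We have
\begin{equation}\label{density}
S(\cP_{i,y},w)\lesssim e^{i-k}G_{y+1}(k),\qfor w\in W_j\text{ and } k\leq j+1,
\end{equation}
\begin{equation}\label{tails}
G_y(j)\lesssim y\,e^{\max\{j-k,\,4(k-j)\}}G_{y+1}(k),\qfor j,k\leq y+2,
\end{equation}
and
\begin{equation}\label{apriori}
G_y(j)\lesssim y\,e^{\min\{j,\,4(y-j)\}},\qfor j\leq y.
\end{equation}
\end{lemma}
\begin{proof}
For (\ref{density}), average Lemma~\ref{Lcomp}(a) over $w'\in W_k$ and use (\ref{fuzz}). If $j<k\leq y+2$, then the same argument with Lemma~\ref{Lcomp}(b), and with $r=K(y+4)$, gives
$$S(\cP_{i,y},w)\lesssim y\,e^{5(k-j)}e^{i-k}G_{y+1}(k),\qfor w\in W_j.$$
Integrating these two estimates over $W_j$ gives (\ref{tails}). Taking $k=0$ and $k=y+2$ in (\ref{tails}), and using (\ref{once}), we obtain (\ref{apriori}).
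\end{proof}

Next we split orbits at their first or last visit above a given level.

\begin{lemma}\label{Lsplit}
Suppose that $j\leq u<y$. Then there is an absolute constant $C$ such that
\begin{equation}\label{first}
G_y(j)\leq G_u(j)+C\sum_{u<m\leq y}G_y(m,j),
\end{equation}
\begin{equation}\label{last}
G_y(j)\leq G_u(j)+C\sum_{u<m\leq y}G_{y+1}(m)G_u(m,j),
\end{equation}
and
\begin{equation}\label{reverse}
G_y(m)G_u(m,j)\leq CG_{y+1}(j),\qfor u<m\leq y.
\end{equation}
\end{lemma}
\begin{proof}
Consider a visit which is counted by $N_{y,j}(z)$ but not by $N_{u,j}(z)$. At some earlier positive time the orbit has a level $m\in(u,y]$. Splitting the orbit at the first such time, or at the last such time, gives the identities
\begin{align}
\int_{W_i}N_{y,j}&=\int_{W_i}N_{u,j}+\sum_{u<m\leq y}\int_{W_m}S(\cP_{i,u},\cdot)N_{y,j},\label{id1}\\
\int_{W_i}N_{y,j}&=\int_{W_i}N_{u,j}+\sum_{u<m\leq y}\int_{W_m}S(\cP_{i,y},\cdot)N_{u,j}.\label{id2}
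\end{align}
On $W_m$ we have, by (\ref{density}) and (\ref{once}),
$$S(\cP_{i,u},\cdot)\lesssim e^{i-m-1}G_{u+1}(m+1)\lesssim e^{i-m}\quad\text{and}\quad S(\cP_{i,y},\cdot)\lesssim e^{i-m}G_{y+1}(m).$$
Substituting these in (\ref{id1}) and (\ref{id2}) gives (\ref{first}) and (\ref{last}).

Averaging Lemma~\ref{Lcomp}(a) over $w\in W_m$ shows that $S(\cP^K_{i,y},\cdot)\gtrsim e^{i-m}G_y(i,m)$ on $W_m$. Hence, by (\ref{fuzz}), and by (\ref{id2}) with $y+1$ in place of $y$,
$$e^iG_y(i,m)G_u(m,j)\lesssim\sum_{i'}\int_{W_m}S(\cP_{i',y+1},\cdot)N_{u,j}\leq\sum_{i'}e^{i'}G_{y+1}(j)\lesssim e^iG_{y+1}(j).$$
This proves (\ref{reverse}).
\end{proof}

Our last estimate says that many visits to one level carry a risk of falling to a lower level and never rising again. Let $\Lambda_y$ be the set of $z$ such that $\Real z\geq1$, and $x_n(z)<e^{y+1}$ for all $n\geq0$ for which $F^n(z)$ is defined. Put $a(y)=\log\area\Lambda_y$. Since $W_0\subset\Lambda_y$, we have
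\begin{equation}\label{arange}
0\leq a(y)\leq y+O(1).
\end{equation}

\begin{lemma}\label{Lfall}
Suppose that $u\leq j$ and $u+2\leq m\leq y$. Then
$$e^{a(u)-j}\Big(G_y(m,j)-\sum_{i\leq u+1}G_y(i)\Big)\lesssim\min\{1,e^{a(y+1)-m}\}.$$
\end{lemma}
\begin{proof}
Let $\Delta$ denote the expression in brackets, and let $\cP$ consist of the sequences in $\cP_{m,y}$ whose last entry is at least $e^{u+2}$. Discarding the visits to $W_j$ which come directly from a level $i\leq u+1$, we see that $\int_{W_j}S(\cP,\cdot)\geq e^m\Delta$. By Lemma~\ref{Lcomp}(a), it follows that $S(\cP^K,\cdot)\gtrsim e^{m-j}\Delta$ on $\Lambda_u$. Thus
$$e^{a(u)+m-j}\Delta\lesssim\int_{\Lambda_u}S(\cP^K,\cdot)=\sum_{n\geq1}\area\{z : (x_0,\ldots,x_{n-1})\in\cP^K,\ F^n(z)\in\Lambda_u\}.$$
The sets on the right are disjoint, because $n-1$ is the last time at which the level of the orbit exceeds $u$. They lie in $\Lambda_{y+1}$, and their points have level at most $m+1$. So the sum is $\lesssim\min\{e^m,e^{a(y+1)}\}$.
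\end{proof}

\section{The area of slowly escaping sets}\label{Sarea}
In this section we prove Theorem~\ref{Tarea}. To arrange that (\ref{disjoint}) holds, we use the following special case of a theorem of Rempe \cite[Theorem 1.1]{Rem}.

\begin{lemma}\label{Lrempe}
Let $f\in\cB$ and $\lambda\neq0$, and put $g(z)=f(\lambda z)$. Then there are $R>0$ and a quasiconformal map $\vartheta:\mathbb{C}\to\mathbb{C}$ such that $\vartheta\circ f=g\circ\vartheta$ on the set $\{z : |f^n(z)|\geq R\text{ for } n\geq1\}$.
\end{lemma}

The plan is as follows. Slow escape forces some level $j$ to be visited very often before the orbit rises above level $y$. We show that there must then be another such level below $j$, and we compare the resulting values of the function $a$.

\begin{proof}[Proof of Theorem~\ref{Tarea}]
Suppose that the theorem fails for $f$. Then there is $\kappa\in[4,\kappa_0)$ such that the upper limit in the theorem is less than $\kappa$ on a subset of $I(f)$ of positive area. Passing to a forward image of this subset and applying Lemma~\ref{Lrempe}, we find that the same is true of $f(\lambda z)$. For small $\lambda>0$ this function satisfies (\ref{disjoint}), and we work with it from now on. There are then a constant $N$ and a set $E$ of positive area, contained in a single level, such that $x_n\leq\max\{n^\kappa,N\}$ on $E$, for all $n\geq0$.

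Fix a small $\epsilon>0$. In what follows the constants in $O(\cdot)$ are absolute, while the meaning of `large' may depend on $\epsilon$, $E$ and $N$. Put
$$H(y)=\log\max_{j\leq y}e^{-\epsilon j}G_y(j)\qquad\text{and}\qquad h=\frac1{\kappa-\frac14}.$$
The function $H$ is non-decreasing. For large $y$ we have $\sum_{j\leq y}N_{y,j}\geq e^{y/\kappa}-1$ on $E$. Together with (\ref{apriori}), this gives
\begin{equation}\label{Hrange}
y/\kappa-2\epsilon y\leq H(y)\leq2y.
\end{equation}
Call $y$ \emph{regular} if $H(y+2)\leq H(y)+\epsilon y$. By (\ref{Hrange}), the interval $[u,u+10/\epsilon]$ contains a regular integer whenever $u$ is large.

Let $y$ be large and regular, and let $j$ be a level at which the maximum defining $H(y)$ is attained. Then $G_y(j)\geq e^{H(y)}$, so (\ref{apriori}) and (\ref{Hrange}) give
\begin{equation}\label{jrange}
y/\kappa\leq\min\{j,4(y-j)\}+3\epsilon y.
\end{equation}
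In particular $j\geq y/6$. Let $u$ be the integer part of $(1-\epsilon)j$.

\medskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{older}
H(u)\geq hj-O(\epsilon y).
\end{equation}
Suppose that $k\leq u<m\leq y$. By (\ref{tails}),
$$G_{y+1}(m)\geq\exp\big(H(y)-4(m-j)-O(\epsilon y)\big).$$
By regularity, $G_{y+2}(k)\leq\exp(H(y)+2\epsilon y)$. So (\ref{reverse}), with $y+1$ in place of $y$, gives
$$G_u(m,k)\leq\exp\big(4(m-j)+O(\epsilon y)\big).$$
Now let $v$ be an integer with $u<v\leq y$. Apply (\ref{last}) with $v$ in place of $y$, and bound $G_{v+1}(m)$ by (\ref{apriori}). The dependence on $m$ cancels, and we obtain
$$G_v(k)\leq G_u(k)+\exp\big(4(v-j)+O(\epsilon y)\big),\qfor k\leq u.$$
For $u<k\leq v$, we have $G_v(k)\leq\exp(4(v-j)+O(\epsilon y))$ directly from (\ref{apriori}). Hence, by (\ref{Hrange}),
\begin{equation}\label{vineq}
v/\kappa\leq\max\{H(u),4(v-j)\}+O(\epsilon y).
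\end{equation}

Put $v^*=\kappa hj$, so that $v/\kappa-4(v-j)=(4-1/\kappa)(v^*-v)$. We have $v^*\geq\frac{20}{19}j$ because $\kappa<5$, and $v^*\leq y+\epsilon y$ by (\ref{jrange}). Let $v$ be the integer part of $v^*-C\epsilon y$, where $C$ is a large absolute constant. For small $\epsilon$ we have $u<v\leq y$, and (\ref{vineq}) can hold only if $v/\kappa\leq H(u)+O(\epsilon y)$. This proves (\ref{older}).

Choose a regular integer $y'\in[u,u+10/\epsilon]$. Then $y'=j+O(\epsilon y)$ and $j-y'\geq\epsilon j/2$. By (\ref{older}), there is an absolute constant $C_1$ such that $y'$ belongs to the set
$$\mathcal{D}=\{n : n\text{ is regular and } H(n)\geq(h-C_1\epsilon)n\}.$$
In particular, $\mathcal{D}$ is infinite.

\medskip\noindent\emph{Step 2.} We claim that
\begin{align}
H(y)&\leq j-a(y'+1)+O(\epsilon y),\label{ineqA}\\
\tfrac54H(y)&\leq a(y+1)-a(y'+1)+O(\epsilon y).\label{ineqB}
\end{align}
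Let $s$ be the integer part of $j+H(y)/4-\epsilon y$. Then $s\geq j$, and (\ref{apriori}) gives $G_s(j)\leq\frac12G_y(j)$. So $s<y$, and by (\ref{first}) there is a level $m$ with $s<m\leq y$ and
$$G_y(m,j)\gtrsim G_y(j)/y.$$
By the choice of $j$,
$$\sum_{i\leq y'+2}G_y(i)\leq y\,e^{-\epsilon(j-y'-2)}G_y(j)\leq\tfrac12G_y(m,j),$$
since $y$ is large. Lemma~\ref{Lfall}, with $y'+1$ in place of $u$, now gives
$$a(y'+1)-j+H(y)\leq\min\{0,a(y+1)-m\}+O(\log y).$$
As $m\geq j+H(y)/4-\epsilon y$, this implies (\ref{ineqA}) and (\ref{ineqB}).

\medskip\noindent\emph{Step 3.} Let $\psi$ be the lower limit of $a(n+1)/n$ as $n\to\infty$ in $\mathcal{D}$. By (\ref{arange}), $0\leq\psi\leq1$. Apply Steps 1 and 2 to a large $y\in\mathcal{D}$ such that $a(y+1)\leq(\psi+\epsilon)y$. Since $y'$ is also a large element of $\mathcal{D}$, we have
$$a(y'+1)\geq(\psi-\epsilon)y'\geq\psi j-O(\epsilon y).$$
With $\rho=j/y\in[0,1]$, the inequalities (\ref{ineqA}) and (\ref{ineqB}) become
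$$h\leq\rho(1-\psi)+O(\epsilon)\qquad\text{and}\qquad\tfrac54h\leq(1-\rho)\psi+O(\epsilon).$$
By the Cauchy--Schwarz inequality, $\sqrt{\rho(1-\psi)}+\sqrt{(1-\rho)\psi}\leq1$. Taking square roots, adding, and letting $\epsilon\to0$, we find that $(1+\sqrt5/2)\sqrt h\leq1$. In other words,
$$\kappa\geq\frac14+\Big(1+\frac{\sqrt5}2\Big)^2=\kappa_0,$$
which is a contradiction.
\end{proof}

\section{Examples}\label{Sex}
In this section we prove Theorems~\ref{Tareasharp} and~\ref{Tdimsharp}. We first construct a map $F$ on a domain made of rooms and corridors, and then pass to an entire function. A domain of this general kind was used in \cite{Rem2} to obtain hyperbolic dimension $2$.

A \emph{cell} is a translate by an element of $2\pi i\ZZ$ of one of the squares
$$Q_m=\{z : 2\pi m\leq\Real z<2\pi(m+1),\ -\pi\leq\Imag z<\pi\},\qfor m\geq m_0,$$
where $m_0\geq K$. A \emph{room} is a cardioid $D=\omega(\HH)$, where
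$$\omega(w)=\alpha+\frac{\beta}{(1+w)^2},\qquad\alpha\in\mathbb{C},\ \beta>0.$$
On a room we define $P=\Real\omega^{-1}$. The set where $P>s$ is a copy of $D$ scaled by $(1+s)^{-2}$, and so
\begin{equation}\label{cardioid}
\area\{z\in D : P(z)>s\}=(1+s)^{-4}\area D,\qfor s\geq0.
\end{equation}
This matches both of the exponents in (\ref{tails}), and is our reason for using cardioids.

\begin{lemma}\label{Lrooms}
For each $m\geq m_0$, suppose that we are given numbers $b(m),\epsilon(m)>0$ and a non-empty finite collection of rooms whose closures are disjoint and lie in $\operatorname{int}Q_m\setminus\mathbb{R}$. Then there are a simply connected domain $T\subset\bigcup_mQ_m$, which contains the rooms, and a conformal map $F:T\to\HH$ with the following properties.
\begin{enumerate}[(i)]
\item $F(z)\to\infty$ if and only if $z\to\infty$.
\item Apart from a set of area at most $\epsilon(m)$, every $z\in T\cap Q_m$ lies in a room and satisfies $\Real F(z)\asymp b(m)P(z)$.
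\item The boundary of each room meets $\partial T$.
\end{enumerate}
If each $Q_m$ contains one room, in the same position, then we can also arrange that $\partial T\cap Q_m$ is covered by a bounded number of arcs of bounded length.
\end{lemma}
\begin{proof}
For each room choose $L\geq1$ so large that the sets $\omega(\{w\in\HH:|w|>L\})$ have total area at most $\epsilon(m)/2$ in $Q_m$. Join a point of $\omega(i(2L,\infty))$ to the real axis by a polygonal arc in the same cell. We choose these arcs to be disjoint and otherwise to avoid the closed rooms. Number the rooms $D_n=\omega_n(\HH)$, $n\geq1$, in the order in which the arcs reach the axis.

Thicken the half-line $(2\pi m_0,\infty)$ to a corridor. Thicken the $n$th arc to a passage which is attached to $D_n$ along a short arc $J_n\subset\omega_n(i(2L_n,\infty))$. We make the corridor and the passages so thin that their area in $Q_m$ is at most $\epsilon(m)/2$, and that together with the rooms they form a simply connected domain $\Omega$. Between the $n$th and $(n+1)$th passages choose a square in the corridor whose top and bottom lie on $\partial\Omega$, and let $I_n$ be its right side. Let $I_0$ be a vertical crosscut of the corridor before the first passage, and let $z_0$ be a point of the corridor to the left of $I_0$.

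We now narrow the openings $I_{n-1}$ and $J_n$, for $n=1,2,\ldots$ in turn, by removing from $\Omega$ a proper initial subarc, possibly empty, of each. Let $T_n$ be the part of the resulting domain on the bounded side of $I_n$, and let $h_n$ be the harmonic measure of $I_n$ in $T_n$. By Beurling's estimate, the ratio $h_n(\omega_n(1))/h_n(z_0)$ depends continuously on the two subarcs. It tends to infinity if we close $I_{n-1}$ and leave $J_n$ open, and to zero if we close $J_n$ and leave $I_{n-1}$ open. So we can choose the subarcs to make it equal to $b(m)$, where $D_n\subset Q_m$.

Let $T$ be the simply connected domain which remains after all these steps. The narrowed crosscuts $I_n$ define a prime end of $T$. Let $F:T\to\HH$ be the conformal map which sends this prime end to infinity and $z_0$ to $1$. Then (i) and (iii) hold.

The functions $\Real F$ and $h_n$ are positive, bounded and harmonic in $T_n$, and vanish on $\partial T_n\setminus\overline{I_n}$. By the boundary Harnack inequality in the square next to $I_n$, their ratio is constant, up to an absolute factor, on the middle vertical segment of that square. By the maximum principle the same holds on the part of $T_n$ which this segment separates from $I_n$. Hence $\Real F(\omega_n(1))\asymp b(m)$. The positive harmonic function $\Real F\circ\omega_n$ on $\HH$ vanishes on $i[-2L_n,2L_n]$. Its Poisson representation therefore gives
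$$\Real F(\omega_n(w))\asymp b(m)\Real w,\qfor w\in\HH,\ |w|\leq L_n,$$
which proves (ii). For the last statement, take arcs of bounded length with a bounded number of segments.
\end{proof}

We extend $F$ periodically to $\cT=T+2\pi i\ZZ$, and translate the rooms accordingly. Then $F$ has all the properties listed at the start of Section~\ref{Sprelim}. If $z$ lies in a room $D$, if $F(z)$ lies in a cell $Q'$, and if $\phi$ is the inverse branch with $\phi(F(z))=z$, then (iii) and Koebe's theorems give
\begin{equation}\label{smallpiece}
\diam\phi(Q')\lesssim\frac{\dist(z,\partial\cT)}{x_1(z)}\leq\frac{\diam D}{m_0}.
\end{equation}

To obtain entire functions we use the realisation theorems of Bishop; part (a) below is from \cite{Bis1} and part (b) is from \cite{Bis2}. In both, the conjugacy comes from the pull-back argument of \cite{Rem}.

\begin{lemma}\label{Lbishop}
Let $U$ be a domain, bounded by a simple curve which tends to infinity at both ends, whose closure is disjoint from the closed unit disc. Let $\tau:U\to\HH$ be conformal with $\tau(\infty)=\infty$. Put $g=e^\tau$, and let $J(g)$ be the set of points whose orbits under $g$ remain in $U$.
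\begin{enumerate}[(a)]
\item There are $f\in\cB$ and a quasiconformal map $\vartheta:\mathbb{C}\to\mathbb{C}$ such that $f\circ\vartheta=\vartheta\circ g$ on $J(g)$ and $\vartheta(J(g))=J(f)$.
\item There are a {\tef} $f$, with two critical values and no finite asymptotic values, and a quasiconformal map $\vartheta:\mathbb{C}\to\mathbb{C}$ such that $f\circ\vartheta=\vartheta\circ g$ on $J(g)$.
\end{enumerate}
\end{lemma}

We apply this with $U=\{e^{z-1} : z\in T,\ \Real F(z)>1\}$ and $\tau(e^{z-1})=F(z)-1$. Then $z\mapsto\vartheta(e^{z-1})$ takes infinite orbits of $F$ to orbits of $f$. For points with large real part, it distorts $x_n$ into $\log|f^n|$ by at most a bounded factor.

\begin{proof}[Proof of Theorem~\ref{Tareasharp}]
By Lemma~\ref{Lbishop}(b), it is enough to find $F$ such that
\begin{equation}\label{goal}
x_n\to\infty\quad\text{and}\quad x_n=o(n^{\kappa_0})
\end{equation}
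on a set of positive area. Put $q=1+\sqrt5/2$, so that $q^2=2q+\frac14=\kappa_0-\frac14$. Define $b_k$ and $N_k$ by
$$\log b_k=q^k-k^2,\qquad N_k^{q^2}=e^kb_{k+1},$$
and let $c_{k+1}$ be the least multiple of $2\pi$ which exceeds $b_kN_k^{1/4}$. Then
\begin{align*}
\log\frac{N_kc_k}{b_k}&=\frac{\log b_{k+1}-2q\log b_k+q^2\log b_{k-1}}{q^2}+O(k)\\
&=-\frac{(q-1)^2}{q^2}k^2+O(k).
\end{align*}
So if $k_0$ is large, then for $k\geq k_0$ we have $c_k<b_k<c_{k+1}$, and
\begin{equation}\label{slack}
\frac{c_k}{b_k}\leq\frac{e^{-k}}{N_k},\qquad\Big(\frac{b_k}{c_{k+2}}\Big)^4\leq\frac1{N_k}\Big(\frac{c_{k+1}}{b_{k+1}}\Big)^4\leq\frac{e^{-k}}{N_k}.
\end{equation}

Let $2\pi m_0=c_{k_0}$, and say that a cell is of \emph{stage} $k$ if its real parts lie in $[c_k,c_{k+1})$. If $Q_m$ is of stage $k$, put $b(m)=b_k$ and $\epsilon(m)=c_{k+2}^{-4}$. By Vitali's covering theorem we can choose rooms $D$ which cover $Q_m$ apart from a set of area $\epsilon(m)$, and which satisfy $\diam D\leq\dist(D,\partial Q_m)$. Let $F$ be given by Lemma~\ref{Lrooms}.

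Let $z$ lie in a cell $Q$ of stage $k$. We say that the step from $z$ \emph{succeeds} if $F(z)$ lies in a cell $Q'$ of stage $k$ or $k+1$, and the corresponding inverse branch maps $Q'$ into $Q$. Otherwise it \emph{fails}. By (\ref{smallpiece}), for large $k_0$, the step succeeds whenever $z$ lies in a room and $c_k\leq x_1(z)<c_{k+2}$. So if $z$ is uniformly distributed in $Q$, then Lemma~\ref{Lrooms}(ii), (\ref{cardioid}) and (\ref{slack}) give
\begin{align}
\mathbb{P}(x_1\geq X)&\lesssim(b_k/X)^4,\qfor 0<X\leq c_{k+2},\label{P1}\\
\mathbb{P}(x_1\geq c_{k+1})&\asymp1/N_k,\label{P2}\\
\mathbb{P}(\text{the step fails})&\lesssim c_k/b_k+(b_k/c_{k+2})^4\lesssim e^{-k}/N_k.\label{P3}
\end{align}

Now choose $z$ uniformly in $Q_{m_0}$, and follow its orbit until a step fails. The set of points which make $n$ successful steps through a given sequence of cells is the image of the last cell under a branch of length $n$. This branch is univalent in $\HH$, and so has bounded distortion on that cell. Hence (\ref{P1})--(\ref{P3}) hold at every step, conditionally on the cells visited so far, with absolute constants. By (\ref{P2}), the expected number of steps taken from stage $k$ is $\lesssim N_k$. We estimate the probabilities of three events.

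First, by (\ref{P3}), the probability that some step from stage $k$ fails is $\lesssim e^{-k}$. Second, by (\ref{P2}), the probability of reaching stage $k+1$ after at most $N_k/k^2$ steps from stage $k$ is $\lesssim k^{-2}$. Third, consider the event that, for some $n\geq N_{k-1}/k^2$, the step from $F^n(z)$ is a successful step from stage $k$ and $x_{n+1}\geq n^{\kappa_0}/k$. By (\ref{P1}), and since $4\kappa_0-1=4q^2$, its probability is
$$\lesssim\sum_{n\geq N_{k-1}/k^2}\Big(\frac{kb_k}{n^{\kappa_0}}\Big)^4\lesssim k^4b_k^4\Big(\frac{k^2}{N_{k-1}}\Big)^{4q^2}\lesssim k^{40}e^{-4k}.$$

If $k_0$ is large, then the sum of these three probabilities over $k\geq k_0$ is less than $1$. So with positive probability none of the events occurs, and the orbit passes through all the stages in order. If $F^n(z)$ is in stage $k>k_0$, then $n\geq N_{k-1}/k^2$, and hence $x_{n+1}<n^{\kappa_0}/k$. This gives (\ref{goal}).
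\end{proof}

For the last proof we need the following case of McMullen's lemma \cite[Proposition 2.2]{McM}. Let $(\mathcal{E}_n)$ be a nested sequence of finite collections of disjoint compact sets of positive area. Suppose that the sets of $\mathcal{E}_{n+1}$ occupy at least a fixed proportion of the area of each set of $\mathcal{E}_n$, and that the sets of $\mathcal{E}_n$ have diameter at most $d_n$, where $d_n^{1/n}\to0$. Then $\bigcap_n\bigcup\mathcal{E}_n$ has dimension $2$.

\begin{proof}[Proof of Theorem~\ref{Tdimsharp}]
Choose $\gamma>1$ such that $\log\gamma$ is less than the lower limit in (\ref{rate}). For a cell $Q$, let $Q^*$ be the closed concentric square with half the side length. Place one room $D$ in each $Q_m^*$, always in the same position, with $\diam D\leq\dist(D,\partial Q_m^*)$. Let $m_0$ be large, put $b(m)=m^\gamma$ and $\epsilon(m)=m^{-\gamma}$, and let $F$ be given by Lemma~\ref{Lrooms}. Let $f$ be given by Lemma~\ref{Lbishop}(a).

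By Lemma~\ref{Lrooms}(ii), we have $x_1\asymp m^\gamma$ on a part of the room in $Q_m$ of area $\gtrsim1$. By (\ref{smallpiece}), there are finitely many cells $Q'$, with real parts $\asymp m^\gamma$, such that the sets $\phi(Q'^*)$ lie in $Q_m^*$ and have total area $\gtrsim1$; here $\phi$ is the inverse branch onto $T$. Repeated pull-back gives a nested sequence of collections. Distortion is bounded, and $x_{n+1}\asymp x_n^\gamma\geq2x_n$ along the orbits concerned, so by (\ref{expand}) McMullen's lemma applies. We obtain a set of dimension $2$ on which $x_n\to\infty$ and $\log x_n=O(\gamma^n)$. By the choice of $\gamma$, it follows that $\dim_H\Esc(f,(p_n))=2$.

It remains to show that $\delta(f)<2$. For $k\in\ZZ$ put $z_k=\phi(1+2\pi ik)$ and $r_k=|\phi'(1+2\pi ik)|\leq4\pi$. The discs $B(z_k,r_k/4)$ are disjoint, they lie in the part of $T$ where $\Real F<2$, and $\dist(z_k,\partial T)\leq2r_k$. By Lemma~\ref{Lrooms}(ii) and (\ref{cardioid}), this part of $T$ has area $O(m^{-\gamma})$ in $Q_m$ and the adjacent cells. Here, and below, constants may depend on $\gamma$ and $t$. Using also the last statement of Lemma~\ref{Lrooms}, we see that the number of $k$ with $z_k\in Q_m$ and $r\leq r_k<2r$ is
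$$O\big(\min\{m^{-\gamma}r^{-2},r^{-1}\}\big).$$
Fix $t$ with $1+1/\gamma<t<2$. Summing over dyadic $r$ gives $\sum_{z_k\in Q_m}r_k^t=O(m^{-\gamma(t-1)})$, and so $\sum_kr_k^t<\infty$.

Let $\cP$ be the pattern of sequences with a single entry, which is at least $R-2K$. By Lemma~\ref{Lcomp}(a), if $R$ is large, then
$$S_t(\cP,w)\lesssim\sum_{\Real z_k>R-3K}r_k^t,\quad\text{and hence}\quad S_t(\cP,w)\leq\tfrac12,\qfor\Real w\geq1.$$
By the chain rule, $\Sigma_t(s,R)\leq\sum_{n\geq1}2^{-n}<\infty$ for all $s\geq R$. Theorem~\ref{Tupper} now shows that the set of points with $x_n\to\infty$ and $x_n=O(n)$ has dimension at most $t<2$. Since $L(f)\subset J(f)=\vartheta(J(g))$, the image of this set under $z\mapsto\vartheta(e^{z-1})$ contains $L(f)$. Thus $\dim_HL(f)<2$, and $\delta(f)<2$ by Theorem~\ref{Tdim}.
\end{proof}

\end{document}
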